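# An elementary proof of Ghioca's theorem on simultaneously preperiodic points, with a uniform bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghioca determined when two points of a field of characteristic $p$ are both preperiodic under $x^d+\lambda$ for infinitely many $\lambda$. The known proofs rest on equidistribution on the Berkovich line. We give a short, self-contained proof by writing down one explicit product that would have a zero but no poles. The proof also shows that, outside the exceptional cases, there are fewer than $6d^3$ such parameters.

## 1. Introduction

Let $L$ be a field of characteristic $p>0$, let $\overline L$ be an algebraic closure, and fix $d\ge2$. Put $f_\lambda(x)=x^d+\lambda$ and write $f_\lambda^n$ for its $n$-th iterate. For $\gamma\in L$ let
$$P(\gamma)=\{\lambda\in\overline L:\ \gamma\text{ is preperiodic under }f_\lambda\}.$$

**Theorem 1** (Ghioca [G, Theorem 1.1]). *Let $\alpha,\beta\in L$. The set $P(\alpha)\cap P(\beta)$ is infinite if and only if at least one of the following holds:*

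- (i) $\alpha,\beta\in\overline{\mathbb F}_p$;
- (ii) *$d$ is a power of $p$ and $\beta-\alpha\in\overline{\mathbb F}_p$;*
- (iii) $\alpha^d=\beta^d$.

*Moreover, in each of these cases $P(\alpha)=P(\beta)$.*

### Previous work

Theorem 1 is the analogue in characteristic $p$ of a theorem of Baker and DeMarco over $\mathbb C$ [BD]. Over $\mathbb C$, Fu [Fu] later bounded the number of common parameters in terms of $d$ when $\alpha^d\neq\beta^d$.

Ghioca's proof has two stages. The first builds adelic Mandelbrot sets in the Berkovich line, computes their Green's functions and capacities, and applies the equidistribution theorem [BR, Theorem 7.52]. This shows that $\alpha$ and $\beta$ have equal local canonical heights for every parameter. The second stage tests that equality at a series of special parameters, with a separate argument for $d=2$.

Ghioca and Hsia [GH] and Lee and Nam [LN1] extended the theorem to other families $f(x)+\lambda$. In October 2026, Lee and Nam [LN2] completed the classification for $f\in\overline{\mathbb F}_p[x]$. These results are more general than Theorem 1, and we do not reprove them. Except for additive $f$, their proofs all depend on the same equality of local heights, which comes from equidistribution (see [LN2, Theorem 2.2]). I know of no earlier proof of Theorem 1 that avoids it.

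### What is new

We prove Theorem 1 in full without equidistribution, Berkovich spaces, potential theory or heights, and with no special treatment of $d=2$. We use only basic facts on integral elements, the extension of a valuation to an algebraic closure, and the Cauchy–Schwarz inequality. The hard direction comes out in a stronger form, which appears to be new.

**Theorem 2.** *If none of* (i)–(iii) *holds, then $P(\alpha)\cap P(\beta)$ has fewer than $6d^3$ elements.*

Sections 2 and 3 contain the complete proofs of Theorems 1 and 2. Section 4 is a supplement. It shows that the same estimate also gives Ghioca's variant for points of small height [G, Theorem 6.1], with explicit constants.

### The idea and its sources

Put $N=6d^3$. Given $\alpha,\beta$ and parameters $\lambda_1,\dots,\lambda_N$, define
$$\varepsilon=\beta^d-\alpha^d,\qquad D=\prod_{i\ne j}(\lambda_i-\lambda_j),\qquad \Delta=\varepsilon^{(3d+3)N}D,\tag{1}$$
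where the product is over ordered pairs. If every $\lambda_i$ lies in $P(\alpha)\cap P(\beta)$, then $\Delta$ can have poles only where $\alpha$ does. At a pole of $\alpha$ we attach three "digits" to each parameter, so that parameters with the same initial digits are close. Either $\varepsilon$ is small, or some strings of digits are forbidden, which crowds the parameters together and makes $D$ small. In both cases $\Delta$ vanishes at that pole. Hence $\Delta=0$.

Bounding a discriminant to prove finiteness goes back to Fekete [Fe]. Benedetto [B] used this method to count preperiodic points of a single polynomial. The pair count in Step 2 below is the one in Plotkin's bound from coding theory. Versions of facts (A) and (B) below appear in [G, §5]. The integrality observation and the easy cases in Section 3 follow [G, §6].

## 2. The local estimate

**Proposition.** *Suppose $d$ is not a power of $p$. Let $K$ be a field of characteristic $p$ with a valuation $v:K\to\mathbb R\cup\{\infty\}$. Let $\alpha,\beta,\lambda_1,\dots,\lambda_N\in K$, where $N=6d^3$. Assume that $v(\alpha)=-1$ and*
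$$v\big(f_{\lambda_i}^n(\alpha)\big)\ge-1,\qquad v\big(f_{\lambda_i}^n(\beta)\big)\ge-1\qquad(1\le i\le N,\ \ 1\le n\le4).$$
*Then $v(\Delta)\ge N$.*

*Proof.* Write $d=qs$, where $q\geq 1$ is a power of $p$ and $p\nmid s$. By hypothesis $s\ge2$. A bar denotes reduction to the residue field. Let $\mu$ be the set of $d$-th roots of unity in an algebraic closure of the residue field, so that $|\mu|=s$. We use two facts.

**(A)** *If $x,y$ are units with $\bar x=\bar y$, then $y^d-x^d=(y-x)^q\,u$ for a unit $u$ with $\bar u=(s\bar x^{\,s-1})^q$. In particular, $v(y^d-x^d)=q\,v(y-x)$.*

Indeed, $y^d-x^d=(y^s-x^s)^q$, so we may take $u=(y^{s-1}+y^{s-2}x+\dots+x^{s-1})^q$.

**(B)** *If $a\neq0$, then at most $s-1$ elements $\zeta\in\mu$ satisfy $\zeta+a\in\mu$.*

Otherwise translation by $a$ permutes $\mu$, and summing over $\mu$ gives $sa=0$.

For $\lambda\in\{\lambda_1,\dots,\lambda_N\}$ and $1\le n\le4$, put
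$$x_n=f_\lambda^n(\alpha)/\alpha,\qquad y_n=f_\lambda^n(\beta)/\alpha .$$
These elements have valuation $\ge0$. Let $\pi=\alpha^{1-d}$, so that $v(\pi)=d-1>0$. Dividing the identity $z^d-\alpha^d=f_\lambda(z)-f_\lambda(\alpha)$ by $\alpha^d$ gives
$$x_n^d=1+\pi(x_{n+1}-x_1),\qquad y_n^d=1+\pi(y_{n+1}-x_1)\qquad(1\le n\le3).\tag{2}$$
Hence $\bar x_n,\bar y_n\in\mu$ for $n\le3$. We call $\bar x_1,\bar x_2,\bar x_3$ the *digits* of $\lambda$. For $k=1,2,3$, let $w_k$ be the number of different strings $(\bar x_1,\dots,\bar x_k)$ that occur among $\lambda_1,\dots,\lambda_N$. Clearly $w_k\le s^k$.

**Step 1: parameters with the same initial digits are close.** Suppose $\lambda$ and $\lambda'$ have the same first $r$ digits, where $0\le r\le3$. We claim that
$$v(\lambda-\lambda')\ \ge\ -1+\sum_{k=1}^r\frac{d-1}{q^k}.\tag{3}$$
Let $x_n'$ be the sequence attached to $\lambda'$, and put $m_k=\min_{1\le n\le k}v(x_n-x_n')$. For $1\le n\le k\le r$, fact (A) and equation (2) give
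$$q\,v(x_n-x_n')=v\big(x_n^d-(x_n')^d\big)\ge d-1+m_{k+1}.$$
So $m_k\ge(d-1+m_{k+1})/q$ for $1\le k\le r$. Starting from $m_{r+1}\ge0$ and working down, we get $m_1\ge\sum_{k=1}^r(d-1)/q^k$. Since $\lambda-\lambda'=\alpha(x_1-x_1')$, this proves (3).

**Step 2: counting pairs.** Sort the indices $1,\dots,N$ into $w_k$ classes according to the first $k$ digits of $\lambda_i$. By Cauchy–Schwarz, the squares of the class sizes sum to at least $N^2/w_k$. So at least $N^2/w_k-N$ ordered pairs $i\neq j$ share their first $k$ digits. Summing (3) over all ordered pairs, with $r$ maximal for each pair, gives
$$v(D)\ \ge\ -N(N-1)+\sum_{k=1}^3\frac{d-1}{q^k}\Big(\frac{N^2}{w_k}-N\Big).$$
Since $\sum_{k=1}^3(d-1)/q^k\le3d-3$, it follows that
$$\frac{v(D)}N\ \ge\ N(S-1)-(3d-4),\qquad\text{where}\quad S=\sum_{k=1}^3\frac{d-1}{q^kw_k}.\tag{4}$$

**Step 3: either $v(\varepsilon)\ge1$ or $w_2\le s(s-1)$.** The element $e=\varepsilon/\alpha=y_1-x_1$ does not depend on $\lambda$, and $v(e)\ge0$.

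If $v(e)=0$, then $\bar x_1+\bar e=\bar y_1\in\mu$ with $\bar e\ne0$. By (B), at most $s-1$ first digits occur, so $w_2\le s(s-1)$.

Now suppose $v(e)>0$. Then $\bar x_1=\bar y_1$ for every $\lambda$, so (2) and (A) give
$$y_2-x_2=\frac{y_1^d-x_1^d}{\pi}=c\,u,\qquad\text{where}\quad c=\frac{e^q}{\pi},\quad \bar u=(s\bar x_1^{\,s-1})^q .$$
Again $c$ does not depend on $\lambda$, and $v(c)=v(y_2-x_2)\ge0$.

- If $v(c)=0$, then $\bar y_2-\bar x_2=\bar c\,\bar u$ is nonzero and depends only on the first digit. By (B), each first digit is followed by at most $s-1$ second digits. So $w_2\le s(s-1)$.
- If $v(c)>0$, then $\bar x_2=\bar y_2$, and (A) and (2) give $q\,v(c)=v(y_2^d-x_2^d)\ge d-1\ge q$. Thus $v(c)\ge1$, and so $q\,v(e)=v(c)+d-1\ge d$. Hence $v(\varepsilon)=v(e)-1\ge s-1\ge1$.

**Step 4: conclusion.** Suppose first that $v(\varepsilon)\ge1$. From $q^kw_k\le d^k$ we get $S\ge1-d^{-3}$. As $N=6d^3$, (1) and (4) give
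$$v(\Delta)/N\ \ge\ (3d+3)-6-(3d-4)=1.$$

Otherwise $w_2\le s(s-1)$, and therefore $w_3\le s^2(s-1)$. Then $qw_1\le d$, $\ q^2w_2\le d(d-1)$ and $q^3w_3\le d^2(d-1)$, so
$$S\ \ge\ \frac{d-1}d+\frac1d+\frac1{d^2}=1+\frac1{d^2}.$$
Since $v(\varepsilon)=v(e)-1\ge-1$, (1) and (4) give
$$v(\Delta)/N\ \ge\ -(3d+3)+6d-(3d-4)=1.\qquad\blacksquare$$

## 3. Proofs of Theorems 1 and 2

We begin with two observations. For $n>m\ge0$, the polynomial $f_T^n(X)-f_T^m(X)\in\mathbb F_p[X,T]$ is monic of degree $d^n$ in $X$, and monic of degree $d^{n-1}$ in $T$. Hence
$$\lambda\in P(\gamma)\ \Longrightarrow\ \lambda\text{ is integral over }\mathbb F_p[\gamma]\text{ and }\gamma\text{ is integral over }\mathbb F_p[\lambda].\tag{5}$$
Next, if $d$ is a power of $p$, then
$$f_\lambda^n(\beta)-f_\lambda^n(\alpha)=(\beta-\alpha)^{d^n}\qquad(n\ge0).\tag{6}$$
The right side takes finitely many values if and only if $\beta-\alpha\in\overline{\mathbb F}_p$.

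### Proof of Theorem 2

Assume that none of (i)–(iii) holds. If $d$ is a power of $p$, then $\beta-\alpha\notin\overline{\mathbb F}_p$. By (6) the two orbits cannot both be finite, so $P(\alpha)\cap P(\beta)$ is empty.

Now assume $d$ is not a power of $p$. By symmetry we may assume that $\alpha$ is transcendental over $\mathbb F_p$. Suppose that $\lambda_1,\dots,\lambda_N$ are $N=6d^3$ distinct elements of $P(\alpha)\cap P(\beta)$. Since $\alpha^d\neq\beta^d$, we have $\Delta\ne0$. By (5), the $\lambda_i$ are integral over $\mathbb F_p[\alpha]$, and hence so are $\beta$ and $\Delta$. In particular, they all lie in the algebraic closure $K$ of $\mathbb F_p(\alpha)$ in $\overline L$.

Let $v$ be any valuation of $K$ extending the valuation $-\deg_\alpha$ of $\mathbb F_p(\alpha)$. We check the hypothesis of the Proposition. Fix $\lambda=\lambda_i$. The union of the orbits of $\alpha$ and $\beta$ is finite, so it has an element $z$ of least valuation. If $v(z)<-1$, then
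$$v(z)\le v\big(f_\lambda(z)-f_\lambda(\alpha)\big)=v(z^d-\alpha^d)=d\,v(z)<v(z),$$
which is absurd. So the Proposition applies, and $v(\Delta)>0$.

This also holds for $v\circ\sigma$, for every automorphism $\sigma$ of $K$ over $\mathbb F_p(\alpha)$. Thus every root of the minimal polynomial of $\Delta$ over $\mathbb F_p(\alpha)$ has positive valuation, and so does its constant term. But $\Delta$ is nonzero and integral over $\mathbb F_p[\alpha]$, so that constant term is a nonzero polynomial in $\alpha$. It therefore has valuation $\le0$, a contradiction. $\blacksquare$

### Proof of Theorem 1

Theorem 2 gives the "only if" direction. Conversely, each of (i)–(iii) implies $P(\alpha)=P(\beta)$:

- In case (i), both sets equal $\overline{\mathbb F}_p$. They are contained in it by (5), and for $\lambda\in\overline{\mathbb F}_p$ both orbits stay in a finite field.
- In case (ii), equation (6) shows that one orbit is finite exactly when the other is.
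- In case (iii), $f_\lambda(\alpha)=f_\lambda(\beta)$ for every $\lambda$.

It remains to show that $P(\alpha)$ is always infinite. We have just seen this for $\alpha\in\overline{\mathbb F}_p$, so let $\alpha$ be transcendental. The only parameter for which $\alpha$ is a fixed point is $\alpha-\alpha^d$. Let $n$ be a prime. If $\alpha-\alpha^d$ were the only root of $f_T^n(\alpha)-\alpha$, then this polynomial would equal $(T+\alpha^d-\alpha)^{d^{n-1}}$. Setting $T=0$ would give
$$\alpha^{d^n}-\alpha=(\alpha^d-\alpha)^{d^{n-1}}.$$
This is false, because only the right side is divisible by $\alpha^2$ in $\mathbb F_p[\alpha]$. So for each prime $n$ there is a parameter for which $\alpha$ has exact period $n$. Different primes give different parameters. $\blacksquare$

**Remark 1.** The bound in Theorem 2 must grow with $d$. Let $d=p^m-1\ge2$, let $\alpha$ be transcendental, and let $\beta^d=\alpha^d+\alpha$. For $\zeta\in\mathbb F_{p^m}\setminus\{0,-1\}$ and $\lambda=\zeta\alpha-\alpha^d$, the point $\zeta\alpha=f_\lambda(\alpha)=f_\lambda^2(\beta)$ is fixed. This gives $d-1$ common parameters.

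**Remark 2.** The proof of Theorem 2 also works with $\mathbb Q$ in place of $\mathbb F_p$, taking $q=1$ and $s=d$. The valuations used are then trivial on $\mathbb Q$, so (A) and (B) still hold. Thus, if $\alpha,\beta\in\mathbb C$ are not both algebraic and $\alpha^d\ne\beta^d$, there are fewer than $6d^3$ common parameters. This is the transcendental case of the theorem of Baker and DeMarco, with an explicit bound.

## 4. Supplement: points of small height

Let $h$ be the Weil height on $\overline{\mathbb F_p(t)}$, which vanishes exactly on $\overline{\mathbb F}_p$. Let $\hat h_\lambda(z)=\lim_n d^{-n}h(f_\lambda^n(z))$. For $\alpha,\beta\in\overline{\mathbb F_p(t)}$, Ghioca [G, Theorem 6.1] also shows that one of (i)–(iii) holds if and only if $\hat h_{\lambda_n}(\alpha)+\hat h_{\lambda_n}(\beta)\to0$ for some sequence of distinct parameters $\lambda_n$. Preperiodic points have canonical height zero, so Theorem 1 supplies such a sequence in cases (i)–(iii). The other direction follows from the next result.

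**Theorem 3.** *Let $\alpha,\beta\in\overline{\mathbb F_p(t)}$ satisfy none of* (i)–(iii). *Put $\eta=h(\beta-\alpha)$ if $d$ is a power of $p$, and $\eta=\max\{h(\alpha),h(\beta)\}/(72d^{10})$ otherwise. Then $\eta>0$, and fewer than $6d^3$ parameters $\lambda\in\overline{\mathbb F_p(t)}$ satisfy $\hat h_\lambda(\alpha)+\hat h_\lambda(\beta)<\eta$.*

*Proof.* We have $\eta>0$ because (i) and (ii) fail. If $d$ is a power of $p$, then (6) gives $h(\beta-\alpha)\le\hat h_\lambda(\alpha)+\hat h_\lambda(\beta)$ for every $\lambda$, and we are done.

Otherwise, assume by symmetry that $h(\alpha)\ge h(\beta)$. Suppose that $N=6d^3$ distinct parameters $\lambda_i$ satisfy the inequality. Then $\Delta\neq0$. Let $K$ be a finite extension of $\mathbb F_p(t)$ containing $\alpha$, $\beta$ and the $\lambda_i$. Normalize its absolute values so that the product formula holds and $h(z)=\sum_w\log^+|z|_w$. For $\lambda,z\in K$ we then have
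$$\hat h_\lambda(z)=\sum_wG_{\lambda,w}(z),\qquad\text{where}\quad G_{\lambda,w}(z)=\lim_n d^{-n}\log^+|f_\lambda^n(z)|_w .$$

Fix a place $w$, drop it from the notation, and put
$$\rho=\log^+|\alpha|,\qquad g=\sum_{i=1}^N\big(G_{\lambda_i}(\alpha)+G_{\lambda_i}(\beta)\big).$$
Let $\lambda=\lambda_i$ and $r=\frac1d\log^+|\lambda|$. If $\log|z|>r$, then $|f^n_\lambda(z)|=|z|^{d^n}$ for all $n$, so $G_\lambda(z)=\log|z|$. Hence $\log|z|\le\max\{r,G_\lambda(z)\}$ for every $z$. If $r>\rho$, then $\log|f_\lambda(\alpha)|=dr>r$, so $G_\lambda(\alpha)=r$. Hence $r\le\max\{\rho,g\}$. Since $G_\lambda\circ f_\lambda=d\,G_\lambda$, we conclude that
$$\log|f_{\lambda_i}^n(\alpha)|,\ \log|f_{\lambda_i}^n(\beta)|\ \le\ \max\{\rho,d^4g\}\qquad(1\le n\le4).\tag{7}$$

We claim that
$$\log|\Delta|+N\rho\le2N^2d^4g.\tag{8}$$
If $\rho>d^4g$, then by (7) the Proposition applies to $v=-\rho^{-1}\log|\cdot|$, and the left side of (8) is $\le0$. Suppose instead that $\rho\le d^4g$. Each of the $N(N+3d+2)$ factors $\varepsilon$ and $\lambda_i-\lambda_j$ of $\Delta$ is a difference of two first iterates. By (7), the left side of (8) is at most $N(N+3d+3)d^4g\le2N^2d^4g$. This proves (8).

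Summing (8) over all places and using the product formula gives
$$N\,h(\alpha)\le2N^2d^4\sum_{i=1}^N\big(\hat h_{\lambda_i}(\alpha)+\hat h_{\lambda_i}(\beta)\big)<2N^3d^4\eta=N\,h(\alpha),$$
a contradiction. $\blacksquare$
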